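\documentstyle[prd,aps]{revtex}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\D}{{\cal D}}
\begin{document}
\title{Exact Induced Parity Breaking Terms at Finite Temperature\\
in the Presence of Electric Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form the parity breaking effective action of $2+1$ massive fermions at finite temperature, for Abelian and non-Abelian backgrounds whose dual field strength is orthogonal to a constant null vector. Such backgrounds carry electric fields and may depend on all three coordinates. They include physical electrostatic steps of arbitrary shape, accompanied by a suitable magnetic field. The calculation rests on a triangular form of the squared Dirac operator.
\end{abstract}

\section{Introduction and results}

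A fermion mass in $2+1$ dimensions is odd under parity, and integrating out the fermions passes this asymmetry on to the gauge field. At zero temperature the most visible consequence is a Chern-Simons (CS) term \cite{djt}, which combines with the parity anomaly into an action compatible with large gauge transformations \cite{red}. At finite temperature the perturbative CS coefficient varies continuously, and this seems to spoil the compatibility \cite{pis}. The puzzle was solved by exact calculations, first in $0+1$ dimensions \cite{dll} and then in $2+1$ \cite{dgs,frs}. In them the CS term is only the first order in the expansion of a function of the Polyakov loop.

The non-Abelian formula of Fosco, Rossini and Schaposnik \cite{frs} requires a static magnetic field and a potential $A_3(\tau)$, fixed in color space, that commutes with the spatial components. It was later extended to general backgrounds with vanishing electric field \cite{bdf,dgs2}. When an electric field is present one has derivative expansions \cite{sal}, static amplitudes with up to seven legs \cite{bdf}, and lattice results for uniform fluxes \cite{kn}. We know of no closed expression for an inhomogeneous electric field, and recent applications still use the purely magnetic formula \cite{gh}.

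In this work we show that only one complex component of the field strength has to vanish. The quantity we study is that of ref.~\cite{frs},
\be
\Gamma_{odd}=\frac12\left[\Gamma(A,M)-\Gamma(A,-M)\right],\qquad
e^{-\Gamma(A,M)}=\det\left[\gamma_\mu(\partial_\mu+igA_\mu)+M\right],
\label{def}
\ee
from which the mass independent parity anomaly drops out. Here $x_3=\tau$ is the Euclidean time, of period $\beta=1/T$. We let $A_\mu$ be any smooth {\em complex} $N\times N$ matrix field. The physical problem demands this, because a real electrostatic energy $V$ corresponds to $gA_3=-iV$.

Let $\tilde F_\mu=\frac12\epsilon_{\mu\nu\rho}F_{\nu\rho}$, and let $e_1,e_2,e_3$ be a constant, real, oriented orthonormal frame. Our only condition on the field strength is
\be
n\cdot\tilde F=0,\qquad n=e_1+ie_2 .
\label{null}
\ee
If $e_3$ is the time direction, it reads $F_{31}+iF_{32}=0$. The component $A_1-iA_2$ is then an arbitrary function of space and time, and it need not commute with anything.

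Our main result concerns a torus of sides $L_1,L_2,\beta$, with $e_3$ any direction whose lines close, after a length $L$. Let $\Omega(x)=e^{-i\Theta(x)}$ be the parallel transporter around the line through $x$, with an extra minus sign if the line winds an even number of times around the thermal circle. Then, for every background obeying (\ref{null}) and modulo $i\pi$,
\be
\Gamma_{odd}=\frac{ig}{2\pi L}\int d^3x\,\tr\!\left(\arctan\!\left[\tanh\frac{LM}{2}\tan\frac{\Theta}{2}\right]e_3\cdot\tilde F\right)
=i\sum_a\nu_a\arctan\!\left[\tanh\frac{LM}{2}\tan\frac{\theta_a}{2}\right].
\label{main}
\ee
The eigenvalues $\theta_a$ of $\Theta$ turn out to be constant, and the $\nu_a$ are integers. The formula of \cite{frs} is the static case with $L=\beta$.

Our second result concerns the physical static fields
\be
gA_3=-iV(x_1,x_2),\qquad gA_1=V(x_1,x_2),\qquad A_2=0,
\label{stepA}
\ee
on the plane. Here $V$ is any smooth Hermitian matrix field, measured from the chemical potential, which has period $L_1$ in $x_1$ and equals constant matrices $V_\pm$ for large $\pm x_2$. Per period we find
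\be
\Gamma_{odd}=-\frac{L_1}{4\pi}\,\tr\left[\Lambda(V_+)-\Lambda(V_-)\right],\qquad
\Lambda(v)=\frac{\beta v^2}{2}+\frac1\beta\left[{\rm Li}_2\!\left(-e^{-\beta(M+v)}\right)+{\rm Li}_2\!\left(-e^{-\beta(M-v)}\right)\right],
\label{step}
\ee
however strong or steep $V$ is. We also show that the vector in (\ref{null}) must be null for a formula of the type (\ref{main}) to hold.

The mechanism has precedents. A null direction allows one spinor component to be eliminated, as in light-front quantization \cite{ks}. In supersymmetric localization, fermion and scalar determinants cancel up to unpaired modes \cite{loc}, and the ratio depends on a background gauge field only through its holomorphic structure \cite{cdfk}. What we add is that no superpartner is needed for (\ref{def}): the scalar operator contains the mass only as $M^2$, so it cancels between the two signs of $M$. Our derivation makes no use of supersymmetric results.

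Section II sets up the method and treats Abelian fields. Section III gives the non-Abelian proof and examines the role of the null condition. Section IV summarizes the results and their limitations.

\section{The Abelian case}

We take $\gamma_\mu=\sigma_\mu$ and write the massless Dirac operator as $i\D$, with
\be
\D=\sigma_\mu\Pi_\mu,\qquad \Pi_\mu=-i\partial_\mu+gA_\mu,\qquad [\Pi_\mu,\Pi_\nu]=-igF_{\mu\nu}.
\ee
The fermions are antiperiodic in $\tau$, and the gauge bundle over the torus may carry flux. An eigenvalue $\lambda$ of $\D$ contributes $i\lambda/(\lambda^2+M^2)$ to $\partial_M\Gamma_{odd}$. The gauge invariant proper time regularization of (\ref{def}) is therefore
\be
\frac{\partial\Gamma_{odd}}{\partial M}=i\int_0^\infty dt\,e^{-tM^2}K(t),\qquad K(t)=\Tr\D e^{-t\D^2}.
\label{pt}
\ee
The integral is evaluated for large $M$ and continued analytically. Each zero mode contributes a factor $M/(-M)$ to $e^{-2\Gamma_{odd}}$, so the integration constant is fixed by
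\be
\lim_{M\to0}e^{-2\Gamma_{odd}}=(-1)^{N_0},
\label{norm}
\ee
where $N_0$ is the algebraic multiplicity of the eigenvalue zero. Every second order operator below is a Laplacian plus lower order terms with smooth coefficients. Its heat kernel is thus smooth and has the usual small time expansion, even for complex $A_\mu$ \cite{gil}.

The first steps, up to eq.~(\ref{indep}), hold for any gauge group. Define
\be
P=e_3\cdot\Pi,\qquad Y=n\cdot\Pi,\qquad X=\bar n\cdot\Pi,\qquad B=e_3\cdot\tilde F,
\ee
so that
\be
[P,Y]=-g\,n\cdot\tilde F,\qquad [X,Y]=2gB .
\ee
Condition (\ref{null}) says that $P$ commutes with $Y$. It need not commute with $X$. In the spinor basis adapted to the frame we have
\be
\D=\left(\begin{array}{cc}P&X\\ Y&-P\end{array}\right),\qquad
\D^2=\left(\begin{array}{cc}\Delta_1&[P,X]\\ 0&\Delta_2\end{array}\right),
\label{block}
\ee
where
\be
\Delta_1=P^2+XY,\qquad \Delta_2=P^2+YX,\qquad Ye^{-t\Delta_1}=e^{-t\Delta_2}Y .
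\label{inter}
\ee
The last relation follows from $Y\Delta_1=\Delta_2Y$.

The operator $e^{-t\D^2}$ is also upper triangular, with diagonal blocks $e^{-t\Delta_1}$ and $e^{-t\Delta_2}$, and it commutes with $\D$. We read the first diagonal block of their product from $\D e^{-t\D^2}$, and the second from $e^{-t\D^2}\D$. The off-diagonal block of the heat kernel never enters, and the spinor trace is
\be
{\rm tr}_{spin}\,\D e^{-t\D^2}=Pe^{-t\Delta_1}-e^{-t\Delta_2}P .
\label{key}
\ee
On the torus this gives $K=K_1$, where
\be
K_j(t)=\Tr P^je^{-t\Delta_1}-\Tr P^je^{-t\Delta_2},\qquad j=0,1 .
\ee
The function $K_0$ will be needed to impose (\ref{norm}).

We next show that these traces do not depend on the gauge field contained in $X$. The shift $gA_\mu\to gA_\mu+\frac12 s\,n_\mu\phi$, with $\phi$ an arbitrary matrix field, leaves $P$ and $Y$ unchanged and replaces $X$ by $X+s\phi$. Duhamel's formula and cyclicity give
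\begin{eqnarray}
\partial_s\Tr P^je^{-t\Delta_1}&=&-\int_0^tdu\,\Tr\phi\,Ye^{-(t-u)\Delta_1}P^je^{-u\Delta_1},\nonumber\\
\partial_s\Tr P^je^{-t\Delta_2}&=&-\int_0^tdu\,\Tr\phi\,e^{-(t-u)\Delta_2}P^je^{-u\Delta_2}Y .
\end{eqnarray}
Moving $Y$ to the right in the first line, by means of (\ref{inter}) and $[P,Y]=0$, produces the second line. Hence
\be
\partial_sK_j(t)=0 .
\label{indep}
\ee

We now specialize to $N=1$. The operator $e^{-isP}$ is parallel transport over a distance $s$ along $e_3$. After a complete circuit it becomes a multiplication operator,
\be
e^{-iLP}=-\Omega(x),
\label{Om}
\ee
the sign accounting for the fermionic boundary condition. Since $\Omega$ commutes with $P$ and $Y$, its derivatives along $e_3$ and $n$ vanish. A real wave vector orthogonal to both is zero, so $\Omega=e^{-i\theta}$ is constant. The eigenvalues of $P$ are then
\be
p_k=\frac{(2k+1)\pi+\theta}{L},\qquad k\in{\bf Z}.
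\ee

Because $[P,X]$ is a multiplication operator, so is the difference between $X$ and its average
\be
\frac1L\int_0^Lds\;e^{isP}Xe^{-isP}.
\label{av}
\ee
By (\ref{indep}) we may replace $X$ by this average. The integrand has period $L$, so the new $X$ commutes with $P$. The field $B$ is replaced by its mean along the lines.

The traces now split into sectors of fixed $k$. Each sector consists of sections of a bundle over the two-torus whose points are the closed lines. On this two-torus $X$ and $Y$ are chiral Dirac operators.

In each sector we use an elementary form of the Lefschetz identity \cite{ab}. If $R_1,R_2$ are smoothing operators with $YR_1=R_2Y$, then
\be
\Tr R_1-\Tr R_2={\rm Tr}_{\ker Y}R_1-{\rm Tr}_{{\rm coker}\,Y}R_2 .
\label{lef}
\ee
Indeed, $Y$ is elliptic in two dimensions, so there is a bounded $G$ with $GY=1-\pi_1$ and $YG=1-\pi_2$. Here $\pi_1$ and $\pi_2$ are the finite rank projectors on the kernel and on the orthogonal complement of the range. Then
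$\Tr(1-\pi_1)R_1=\Tr GR_2Y=\Tr(1-\pi_2)R_2$, which is (\ref{lef}).

For $R_1=e^{-tXY}$ and $R_2=e^{-tYX}$ the right hand side is the index of $Y$. The left hand side can be computed at $t\to0$. The operators $XY$ and $YX$ equal the two dimensional covariant Laplacian plus and minus $gB$, so
\be
\lim_{t\to0}\langle x|e^{-tXY}-e^{-tYX}|x\rangle=-\frac{g}{2\pi}B(x).
\label{anom}
\ee
The area element of the two-torus is $d^3x/L$. In every sector the index is thus $-\nu$, with $\nu=(g/2\pi L)\int d^3x\,B$, and
\be
K_j(t)=-\nu\sum_kp_k^{\,j}\,e^{-tp_k^2}.
\label{Kab}
\ee

It remains to integrate over $t$. Poisson summation gives
\be
\kappa(t,\theta)\equiv\sum_kp_ke^{-tp_k^2}=\frac{L^2}{\sqrt{4\pi t^3}}\sum_{m\ge1}(-1)^mm\sin(m\theta)\,e^{-m^2L^2/4t},
\ee
and for $LM>|{\rm Im}\,\theta|$ we get
\be
\int_0^\infty dt\,e^{-tM^2}\kappa(t,\theta)=L\sum_{m\ge1}(-1)^m\sin(m\theta)\,e^{-mLM}
=-\frac{\partial}{\partial M}\arctan\!\left[\tanh\frac{LM}{2}\tan\frac\theta2\right].
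\label{lap}
\ee

To fix the constant, let $m_1,m_2$ be the multiplicities of the eigenvalue zero of $\Delta_1,\Delta_2$. By (\ref{block}), $N_0=m_1+m_2$. The difference $m_1-m_2$ is the constant term in the sum of exponentials $K_0(t)$. By (\ref{Kab}) it equals $-\nu$ if $\Omega=-1$, and it vanishes otherwise. Equations (\ref{pt}) and (\ref{norm}) then yield
\be
\Gamma_{odd}=i\nu\arctan\!\left[\tanh\frac{LM}{2}\tan\frac\theta2\right],\qquad
e^{-2\Gamma_{odd}}=\left(\frac{\Omega+e^{-LM}}{1+\Omega e^{-LM}}\right)^{\nu}.
\label{abel}
\ee
The second form is free of branch ambiguities and remains valid at $\Omega=-1$.

As an application and a check, consider uniform electric and magnetic fields with integer fluxes $q_1,q_2,q_3$, not all zero. The vector $g\tilde F$ points along $(q_1L_1,q_2L_2,q_3\beta)$, and (\ref{null}) holds with $e_3$ in that direction. Thus
\be
\nu=\gcd(q_1,q_2,q_3),\qquad L=\frac1\nu\sqrt{q_1^2L_1^2+q_2^2L_2^2+q_3^2\beta^2}.
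\ee
The length of a closed field line takes over the role of the inverse temperature.

Karthik and Narayanan \cite{kn} studied these fields in the gauge
\be
gA_1=\frac{2\pi q_2\tau}{L_1\beta},\qquad gA_2=\frac{2\pi q_3x_1}{L_1L_2},\qquad gA_3=\frac{2\pi q_1x_2}{L_2\beta}.
\ee
Their fermions are periodic up to transition functions that equal one at the corners of the box, so we define $\Omega$ by (\ref{Om}) with that boundary condition. The integral of $gA$ along $\nu$ circuits of the line through the origin is $3\pi q_1q_2q_3$. Therefore
\be
\lim_{M\to+\infty}e^{-2\Gamma_{odd}}=\Omega^\nu=(-1)^{\nu+q_1q_2q_3}=(-1)^{q_1+q_2+q_3+q_1q_2+q_2q_3+q_3q_1},
\ee
where we used $\nu\equiv1-\prod_\mu(1-q_\mu)$ modulo 2. This is the sign found in \cite{kn} with Wilson fermions, partly by numerical means. Equation (\ref{abel}) derives it in the continuum and supplies the dependence on mass, temperature and holonomy.

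We close this section with the fields (\ref{stepA}). In this case the massive Dirac operator is $\sigma_3(\partial_\tau+H)$, with the self-adjoint Hamiltonian
\be
H=-i\sigma_1\partial_2+i\sigma_2\partial_1+M\sigma_3+(1-\sigma_2)V(x_1,x_2).
\ee
Hence $T\Gamma_{odd}$ is the mass odd part of an actual grand potential. The magnetic field equals the second component of the electric field, and the first component is not constrained.

Condition (\ref{null}) holds with $e_1,e_2,e_3$ along $\tau,x_1,x_2$, and
\be
P=-i\partial_2,\qquad Y=-i\partial_\tau+\partial_1,\qquad X=-i\partial_\tau-\partial_1-2iV .
\ee
We work on one period in $x_1$ and average over the Bloch phase. The direction $e_3$ is now infinite, so we define $K(t)$ by inserting a smooth cutoff $\chi(x_2)$, equal to one on an interval that grows to the whole line.

The operator $Y$ commutes with $\chi$. It is also invertible, since the Matsubara frequencies $\omega_k=(2k+1)\pi/\beta$ do not vanish. By (\ref{inter}) we can then trade $\Delta_1$ for $\Delta_2$ under the trace, and (\ref{key}) gives
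\be
\Tr\chi\,\D e^{-t\D^2}=\Tr\chi\,[P,e^{-t\Delta_2}]=i\,\Tr\chi'\,e^{-t\Delta_2}.
\label{surf}
\ee
This is a surface term, of the kind met in index theorems on open spaces \cite{cal}.

As the support of $\chi'$ recedes, the Gaussian decay of the heat kernel allows $V$ to be replaced there by $V_\pm$. On a plane wave of frequency $\omega_k$ and momentum $(\xi_1,\xi_2)$ one has $\Delta_2=(\omega_k-iV_\pm)^2+(\xi_1+V_\pm)^2+\xi_2^2$. Integrating over the momenta, we obtain
\be
K(t)=-\frac{iL_1}{4\pi t}\sum_k\left[e^{-t(\omega_k-iV_+)^2}-e^{-t(\omega_k-iV_-)^2}\right]
=\frac{L_1}{2\pi}\int_{V_-}^{V_+}dv\;\kappa(t,-i\beta v),
\label{Kstep}
\ee
where $\kappa$ is taken with $L=\beta$.

We can now apply (\ref{lap}). The continuation to small real $M$ meets no singularity and $N_0=0$, because $i\omega_k+H$ is always invertible. The result is
\be
\Gamma_{odd}=-\frac{L_1}{4\pi}\int_{V_-}^{V_+}dv\,\log\frac{\cosh\frac\beta2(M+v)}{\cosh\frac\beta2(M-v)} .
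\label{stepab}
\ee
The integrand is $\Lambda'(v)$, which proves (\ref{step}) for $N=1$.

For $T\to0$ and $|V_\pm|<|M|$ we get $T\Gamma_{odd}\to-{\rm sign}(M)L_1(V_+^2-V_-^2)/8\pi$, the value expected from a half-integer Hall conductance. Moreover, since $gF_{12}=-\partial_2V$, eq.~(\ref{stepab}) coincides with the local approximation proposed in \cite{frs} for a slowly varying $A_3$. On the fields (\ref{stepA}) that approximation is exact, without any bound on the gradients.

\section{The non-Abelian case}

We return to the torus, now with arbitrary $N$. Equations (\ref{key}) and (\ref{indep}) are unchanged. The new features are that $\Omega$ is a matrix depending on position, that it need not be diagonalizable, and that in general we cannot make $X$ commute with $P$.

The matrix $\Omega$ of eq.~(\ref{Om}) still commutes with $P$ and $Y$. The argument of section II, applied to the functions $\tr\Omega^m$, shows that they are constant. The distinct eigenvalues $z_a=e^{-i\theta_a}$ of $\Omega$ and their multiplicities are therefore constant, a fact familiar from monopoles on a circle times a Riemann surface \cite{ch}. Choosing a branch of the logarithm near each $z_a$, we define
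\be
Q_a=\oint_{z_a}\frac{dz}{2\pi i}\,\frac1{z-\Omega},\qquad
\Theta=\sum_a\oint_{z_a}\frac{dz}{2\pi i}\,\frac{i\log z}{z-\Omega}.
\ee
These are smooth, globally defined matrix fields commuting with $P$ and $Y$. On the range of the projector $Q_a$, the only eigenvalue of $\Theta$ is $\theta_a$.

Now set $P_0=P-\Theta/L$. This operator commutes with $Y$ and $\Theta$, and it satisfies $e^{-iLP_0}=-1$. We average $X$ as in (\ref{av}), but with $P_0$ in place of $P$. This again changes $X$ only by a multiplication operator, so the $K_j$ keep their values.

The traces split into the sectors $P_0=(2k+1)\pi/L$, each consisting of sections of a rank $N$ bundle over the two-torus of closed lines. In such a sector $P$ acts as the matrix field
\be
P=\frac{(2k+1)\pi+\Theta}{L}.
\ee
We apply (\ref{lef}) to $R_1=P^je^{-t\Delta_1}$ and $R_2=P^je^{-t\Delta_2}$. The term $XY$ vanishes on the kernel of $Y$, and the term $YX$ vanishes modulo its range. Both operators therefore reduce to $P^je^{-tP^2}$, although $X$ does not commute with $P$. The contribution of the sector to $K_j$ is $I(P^je^{-tP^2})$, where
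\be
I(W)={\rm Tr}_{\ker Y}W-{\rm Tr}_{{\rm coker}\,Y}W
\ee
is defined for any matrix field $W=f(\Theta)$.

There are two ways of evaluating $I(W)$. First, we use (\ref{lef}) with $R_1=We^{-\epsilon XY}$ and $R_2=We^{-\epsilon YX}$, and let $\epsilon\to0$. From (\ref{anom}) we obtain
\be
I(W)=-\frac{g}{2\pi L}\int d^3x\,\tr WB .
\label{I1}
\ee
The averaging of $B$ does not alter this integral, because $W$ commutes with $P_0$. In particular, the numbers
\be
\nu_a=\frac{g}{2\pi L}\int d^3x\,\tr Q_aB=-I(Q_a)
\ee
are integers, and they are the same in all sectors. For vanishing electric field they are the fluxes introduced in \cite{dgs2}.

Second, the kernel and the cokernel are finite dimensional, and the $Q_a$ decompose both. Nilpotent matrices have no trace, so
\be
I(f(\Theta))=-\sum_a\nu_af(\theta_a).
\label{I2}
\ee
Summing over the sectors, we arrive at
\be
K_j(t)=-\sum_a\nu_a\sum_kp_{a,k}^{\,j}\,e^{-tp_{a,k}^2},\qquad p_{a,k}=\frac{(2k+1)\pi+\theta_a}{L}.
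\label{Kna}
\ee

This is a sum of Abelian expressions (\ref{Kab}). The proper time integral and the count of zero modes go through term by term, and give
\be
e^{-2\Gamma_{odd}}=\prod_a\left(\frac{z_a+e^{-LM}}{1+z_ae^{-LM}}\right)^{\nu_a}.
\label{prod}
\ee
This is the second expression in (\ref{main}). The first one follows by comparing (\ref{I1}) with (\ref{I2}), and the proof is complete.

Several consequences are worth noting. Condition (\ref{null}) is preserved by all gauge transformations, small or large, and (\ref{prod}) is invariant under them. Along a continuous family in which $\theta_a\to\theta_a+2\pi k_a$ through real values, with $M>0$, the action changes by $i\pi\sum_a\nu_ak_a$. This is the same shift as in the purely magnetic case, where it is compensated by the parity anomaly \cite{dgs,frs,dgs2}.

Next, take any background of \cite{frs} and add $n_\mu\phi(\tau,x)$, with $n$ in the spatial plane and $\phi$ an arbitrary matrix field. This creates the electric field $n_jD_3\phi$ and a time dependent magnetic field, and it destroys the commutativity of $A_3$ with $A_j$. Yet $\Gamma_{odd}$ does not change. In terms of the original Hermitian background, the parity odd parts of all connected correlators of the color currents $J_1^a+iJ_2^a$ vanish, for any number of legs and at all frequencies and momenta.

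For Hermitian Euclidean potentials, (\ref{null}) forces $\tilde F$ to be parallel to $e_3$. These backgrounds are rotated static ones. With $e_3$ along $(v_1,v_2,1)$, they describe magnetic configurations that move rigidly and carry the electric field $F_{3j}=-v_kF_{kj}$.

The physical fields (\ref{stepA}) with a matrix $V$ need no new argument. The operator $Y$ is still the free one, so (\ref{surf}) holds as it stands. The two ends contribute separately, and we may diagonalize $V_+$ and $V_-$ independently. Summing (\ref{Kstep}) over their eigenvalues proves (\ref{step}). The values of $V$ at different points need not commute, and if $V_+$ and $V_-$ have the same spectrum the grand potential is exactly even in $M$.

We finally ask whether $n$ has to be null. Any expression of the form (\ref{main}) approaches its large mass limit exponentially. For a general background there is instead a correction of order $1/M^2$, which is a nonzero multiple of \cite{dgs,bdf}
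\be
J=\int d^3x\,\epsilon_{\mu\nu\rho}\,\tr\tilde F_\mu D_\nu\tilde F_\rho .
\ee
Let $n\neq0$ be any constant vector, real or complex, and take $gA_\mu=n_\mu\phi$. Then $g\tilde F=\nabla\phi\times n$, so that $n\cdot\tilde F=0$. The part of $J$ quadratic in $\phi$ is the integral of a total derivative. In the cubic part we use $n\times(\nabla\phi\times n)=(n\cdot n)\nabla\phi-n\,(n\cdot\nabla\phi)$, and find
\be
g^2J=2i\,(n\cdot n)\int d^3x\,\epsilon_{\mu\nu\rho}\,n_\rho\,\tr\phi\,\partial_\mu\phi\,\partial_\nu\phi .
\ee
For null $n$ this vanishes, as our result requires. Otherwise, choose an axis along which $n$ has a nonzero component, and let $u,w$ be the angular coordinates of the other two circles. With Pauli matrices $\tau_a$ in color space, take
\be
\phi=\tau_1\cos u+\tau_2\cos w+\tau_3\sin u\sin w .
\ee
The integrand is a nonzero multiple of $1-\cos^2u\cos^2w$, so $J\ne0$. Thus, for $N\ge2$, the condition $n\cdot\tilde F=0$ implies a formula of the type (\ref{main}) only if $n$ is null.

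This argument concerns conditions that treat all colors alike. Tying the polarization to color can give other solvable families. An example is the Hermitian $SU(2)$ field $gA_\mu=\frac12f\,(n_\mu\tau_++\bar n_\mu\tau_-)$, with $n$ null, $\tau_\pm=(\tau_1\pm i\tau_2)/2$, and $f$ any real function of the three coordinates. Let $P,X_0,Y_0$ be the free operators, and let $U=Y_0/X_0$, with $U=1$ on the modes where both vanish. Direct multiplication shows that
\be
\D=\left(\begin{array}{cccc}P&0&X_0&f\\0&P&0&X_0\\Y_0&0&-P&0\\f&Y_0&0&-P\end{array}\right)
\quad\mbox{anticommutes with}\quad
\left(\begin{array}{cccc}0&0&0&1\\0&0&U^{-1}&0\\0&-U&0&0\\-1&0&0&0\end{array}\right).
\ee
The second operator is unitary, so the spectrum is symmetric. Hence $K(t)=0$, and $\Gamma_{odd}$ reduces to the constant (\ref{norm}).

\section{Summary and discussion}

The vanishing of the electric field, assumed in the exact thermal calculations of refs.~\cite{dgs,frs,bdf,dgs2}, can be replaced by the single complex condition (\ref{null}). One component of the non-Abelian potential is then a free function of all three coordinates, and the parity breaking action is still known in closed form at every mass and temperature.

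On a torus the answer is determined by the holonomy of the closed lines along $e_3$ and by a set of integer fluxes. It contains the static formulas and reproduces the lattice sign of \cite{kn}. On the plane, for the physical fields (\ref{stepA}), it is a surface term given by dilogarithms of the asymptotic potentials.

We have not computed the action for an unrestricted background, nor its parity even part. For Hermitian Euclidean potentials, condition (\ref{null}) gives only the rotated static family. The larger functional freedom lies in complex potentials, which are the ones that describe real electrostatic fields and chiral current correlators. The last example of section III shows that other conditions can also lead to exact answers, and their classification remains open.

\end{document}
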